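# Widom's Solutions to the Toda Lattice Hierarchy and the Zeros of an Entire Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Widom constructed Fredholm determinant solutions to the Toda lattice hierarchy under two hypotheses: a topological condition on the supports of two measures, and the invertibility of certain operators. We remove the first. For his real solutions of the cylindrical Toda equations, periodic or not, we show that the second holds for all $t>0$ exactly when an explicit entire function has only real zeros. The proof rests on an exact expansion of the determinants, which also gives their small $t$ asymptotics in all cases.

## 0. Introduction

The cylindrical Toda equations are
$$q_k''+t^{-1}q_k'=4\,(e^{q_k-q_{k-1}}-e^{q_{k+1}-q_k})\qquad(k\in\mathbf Z).\tag{0.1}$$
Let $\rho$ be a finite complex measure with compact support in
$$\mathcal D=\{\omega:\ \Re\,\omega<1,\ \Re\,\omega^{-1}<1\},$$
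and let $K_k$ be the operator on $L_2(\mathbf R^+)$ with kernel
$$K_k(u,v)=\int\omega^k\,\frac{e^{-t[(1-\omega)u+(1-\omega^{-1})u^{-1}]}}{v-\omega u}\,d\rho(\omega).$$
As a special case of his operator solutions to the Toda lattice (TL) hierarchy, Widom [W1] showed that (0.1) is solved by
$$q_k=\log\tau_k-\log\tau_{k-1},\qquad \tau_k(t)=\det(I-K_k).$$
(We use the normalization of [TW].)

That paper leaves two questions open. Its theorem for the hierarchy requires a condition on supports which Widom expected to be unnecessary. We remove it in Section I. Also, the solutions exist only where the determinants are nonzero, and the paper does not say when this is so. The answer involves the function
$$h(s)=\sin\pi s-\pi\int(-\omega)^{s-1}\,d\rho(\omega)\qquad(|\arg(-\omega)|<\pi)$$
introduced in [TW]. Our main result, proved in Section IV, is the following.

*Suppose $h$ is real on $\mathbf R$. Then $\tau_k(t)\ne0$ for all $k$ and all $t>0$ if and only if every zero of $h$ is real.*

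We derive it from a second formula for $\tau_k$, valid for every $\rho$ and $t$, which is proved in Section II. Section III deduces the asymptotics as $t\to0$, and Section V treats the periodic case.

The closest earlier work is that of Tracy and Widom [TW]. They showed that $\tau_k\sim b_kt^{a_k}$ if the zeros $\alpha_k$ of $h$ satisfy $\Re\alpha_k<\Re\alpha_{k+1}$ and $|\Re\alpha_k-k|<1$ along a deformation from $\rho=0$, and they conjectured that the first condition is enough. Widom [W2] added the case of a double zero. Theorem 3 contains the conjectured asymptotics and covers every other configuration of zeros.

Regularity on all of $(0,\infty)$ has been studied for periodic solutions, beginning with period two in [MTW]. Mochizuki [Mo] classified the real periodic global solutions by an existence and uniqueness theorem. Guest, Its and Lin [GIL1, GIL2] solved the connection problem for those with a reflection symmetry. Both approaches use bundles or linear systems whose rank is the period. We know of no earlier criterion for the infinite lattice. For periodic $\tau_k$, a series like that of Section V was proposed in [BGT] and derived in [GGH] assuming the Kyiv formula.

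Several of our tools are borrowed. Theorem 2 is an identity of Borodin–Okounkov–Geronimo–Case type [BO, GC]; see [BC, Bö] for versions on the line and on model spaces. The subspace used in its proof was studied by de Branges, Rovnyak and Burnol (see [Bu]), and Laplace and Mellin transforms were applied to $K_k$ in [TW]. Lemma 3 is a classical fact about Pólya frequency functions [S, K]. For zeros of tau functions of finite indefinite Toda lattices see [KY].

## I. Operator solutions for arbitrary supports

In this section only, $\rho$ and $\sigma$ are $\sigma$-finite positive measures on $\mathbf C\setminus0$, and $p(\omega,u)$ is a measurable function. Given finitely many complex parameters $x_n,y_n$, put
$$E_i(\omega,u)=u^i\exp\Big\{\tfrac12\sum_n\big[x_n(1-\omega^{-n})u^n+y_n(1-\omega^n)u^{-n}\big]\Big\}.$$
Let $G_k$ be the operator on $L_2(\rho\times\sigma)$ with kernel
$$G_k(\omega,u;\omega',v)=\frac{\omega^k}{u-\omega v}\,(pE_0)(\omega,u)\,(pE_0)(\omega',v).$$
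Let $W$ (the $K_+$ of [W1]) be the upper-triangular matrix
$$W(k,j)=\delta_{k,j}+\big((I-G_k)^{-1}\omega^jpE_{k-j-1},\,pE_0\big)\qquad(j\ge k),$$
where the pairing is bilinear.

With $\Lambda$ the shift matrix, define
$$B_n=(\partial_{x_n}W+W\Lambda^n)W^{-1},\qquad C_n=(\partial_{y_n}W+W\Lambda^{-n})W^{-1}.$$
We say that $W$ gives a solution of the TL hierarchy if these have the required band form and satisfy the zero-curvature equations. After multiplication by diagonal entries of $W$, each scalar requirement is a polynomial relation among finitely many entries of $W$ and their derivatives.

Section III of [W1] proves these relations when the supports lie in annuli $r_1\le|u|\le r_2<1$ and $0<s_1\le|\omega|\le s_2<r_1$. We need this only for finitely supported measures.

**Theorem 1.** Suppose that, throughout an open set of parameters, all kernels $G_k$ are square integrable and all functions $\omega^jpE_i$ $(j\in\mathbf Z,\ i\le0)$ belong to $L_2(\rho\times\sigma)$. Then $W$ gives a solution of the TL hierarchy wherever the $I-G_k$ are invertible. If the $G_k$ are trace class, then
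$$W(k,k)=\det(I-G_{k+1})/\det(I-G_k).\tag{1.1}$$

**Proof.** Assume first that $p$ vanishes outside a compact subset of $(\mathbf C\setminus0)^2$. Replace $p^2$ by $\lambda p^2$ and expand one of the polynomial relations in powers of $\lambda$, using the Neumann series. With $z_i=(\omega_i,u_i)$, the coefficient of $\lambda^m$ is
$$\int R(z_1,\dots,z_m)\prod_{i=1}^m(pE_0)(z_i)^2\,d(\rho\times\sigma)(z_i),$$
where $R$ is a symmetric rational function independent of $p,\rho,\sigma$. The integrals contributing to it converge absolutely. Indeed $|G_k|$ is also a Hilbert–Schmidt kernel, and differentiation only introduces Laurent polynomials, which are bounded on the support of $p$.

Now take $p^2\,d\rho\,d\sigma$ to consist of $m$ arbitrary masses at points $z_i$ in the annuli. The relation holds in this case, and the coefficient of the product of the masses gives $R(z_1,\dots,z_m)=0$. So $R$ vanishes on an open set, hence identically. The relation therefore holds for the original data when $\lambda$ is small, and at $\lambda=1$ by meromorphic continuation.

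The operator $u^{-1}G_{k+1}u$ equals $G_k$ minus the rank one operator $\omega^kpE_{-1}\otimes pE_0$. (Such relations underlie Marchenko's method [Ma].) This gives (1.1) in the trace class case, and in general
$$W(k,k)=\frac{\det_2(I-G_{k+1})}{\det_2(I-G_k)}\,\exp\big(\omega^kpE_{-1},pE_0\big).\tag{1.2}$$

For general $p$, restrict it to an exhausting sequence of compact sets. The squared $L_2$ norms of the errors in $G_k$ and in $\omega^jpE_i$ are finite convex functions of the parameters, hence continuous, and they decrease to zero. By Dini's theorem the convergence is locally uniform. The entries of $W$ are analytic in the parameters, so they converge together with their derivatives. Thus the relations persist, as does (1.2), which shows that $W(k,k)\ne0$. The truncations of a trace class $G_k$ converge in trace norm, so (1.1) persists too. ∎

**Remark.** Theorem 3 of [W1] assumes that the support of $\rho$ can be shrunk to $0$ without meeting the set of ratios of points in the support of $\sigma$. This already fails if $\sigma$ is arc length on the unit circle and $\rho$ is supported outside it.

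## II. A second formula for the determinants

We return to $K_k$. By Lemma 2 of [W1], the kernel $r(u)/(v-\omega u)$ has trace norm at most a constant times $(\int(u^{-5/2}+1)|r|^2du)^{1/2}$, locally uniformly for $\omega\notin[0,\infty)$. It follows that the operator belonging to a point mass at $\omega$ is analytic in $\omega\in\mathcal D$ in trace norm. It also follows that $\tau_k$ is analytic for $t>0$ and tends to $1$ as $t\to\infty$.

Put $H(s)=h(s)/\sin\pi s$. In each vertical strip $H-1$ decays exponentially as $|\Im s|\to\infty$, so $h$ has finitely many zeros there. Call $c\in\mathbf R\setminus\mathbf Z$ *admissible* if $h\neq0$ on the line $\ell_c=\{\Re s=c\}$, which we orient upward. Let $w$ be the winding number of $H$ along $\ell_c$, and put
$$\nu=\lfloor c\rfloor,\qquad\kappa=\nu+w.$$

Cauchy integrals of $\log[H(s)(s-c-1)^w(s-c+1)^{-w}]$ give the Wiener–Hopf factorization $H=H_+H_-$. Here $H_+$ is analytic and nonzero for $\Re s\ge c$, $H_-$ is analytic and nonzero for $\Re s\le c$, and $H_\pm\sim s^{\pm w}$. The functions
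$$h_+=H_+/\Gamma(s-\nu),\qquad h_-=(-1)^wH_-/\Gamma(1+\nu-s)$$
then extend to entire functions of order at most one, and
$$h=(-1)^\kappa\pi\,h_+h_-,\qquad \Gamma(s-\kappa)\,h_+(s)\to1,\qquad\Gamma(1+\kappa-s)\,h_-(s)\to1.\tag{2.1}$$
The limits are taken as $s\to\infty$ in any right, respectively left, half-plane. The zeros of $h_+$ lie to the left of $\ell_c$ and those of $h_-$ to the right. By Liouville's theorem these properties determine $h_\pm$.

By (2.1) each of $h_\pm$ decays faster than exponentially along a ray, so neither is of exponential type. Hence $\sum(1+|\alpha|)^{-1}=\infty$ over the zeros of each.

When $c$ increases, $\kappa$ increases by the number of zeros crossed. We may therefore list the zeros of $h$ with multiplicity as $\alpha_j$ $(j\in\mathbf Z)$, with nondecreasing real parts, so that for every admissible $c$ the zeros of $h_+$ are the $\alpha_j$ with $j\le\kappa$. For $\rho=0$ this gives $\alpha_j=j$.

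Define
$$\Phi(s)=t^{2s-2\kappa-1}\,h_+(s)/h_-(s).$$
In vertical strips $|\Phi(s)|$ has the order of $|\Im s|^{2\kappa+1-2\Re s}$. Let $\mathcal C_+$ be a downward curve to the right of $\ell_c$, with all zeros of $h_-$ on its right. Let $\mathcal C_-$ be an upward curve to the left of $\ell_c$, with all zeros of $h_+$ on its left. Given $n\in\mathbf Z$, we take their ends to be vertical and so far from $\ell_c$ that $\Phi^{\pm1}=O(|s|^{-2|n|-2})$ on $\mathcal C_\pm$.

With $\Delta$ the Vandermonde determinant, put
$$S_n[\Phi]=\sum_{\substack{p,q\ge0\\p-q=n}}\frac1{p!\,q!}\int_{\mathcal C_+^p}\int_{\mathcal C_-^q}\frac{\Delta(s)^2\Delta(z)^2}{\prod_{i,j}(s_i-z_j)^2}\prod_{i=1}^p\frac{\Phi(s_i)\,ds_i}{2\pi i}\prod_{j=1}^q\frac{dz_j}{2\pi i\,\Phi(z_j)}.\tag{2.2}$$
The series converges by Lemma 1 of the appendix, and by Cauchy's theorem it does not depend on the choice of curves.

**Theorem 2.** For every $\rho$ and every admissible $c$ there are constants $a$ and $b\ne0$ such that
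$$\tau_{\kappa+n}(t)=(-1)^{n(n+1)/2}\,b\,t^{a-n^2}e^{t^2}S_n[\Phi]\qquad(n\in\mathbf Z,\ t>0).\tag{2.3}$$

**Proof.** Replace $\rho$ by $\lambda\rho$ and denote $\partial/\partial\lambda$ by a dot. The function $\varphi=\dot h/h$ decays exponentially on $\ell_c$. It equals $\varphi_++\varphi_-$, where
$$\varphi_\pm(s)=\frac{\dot h_\pm(s)}{h_\pm(s)}=\mp\frac1{2\pi i}\int_{\ell_c}\frac{\varphi(z)}{z-s}\,dz\qquad(\pm(\Re s-c)>0).\tag{2.4}$$
Put
$$T_k=(-1)^{n(n+1)/2}t^{-n^2}S_n[\Phi]\quad(n=k-\kappa),\qquad Y=-\frac1{2\pi i}\int_{\ell_c}\varphi\,\frac{\Phi'}{\Phi}\,ds.$$
We shall show that $\tau_k=Z\,e^{t^2}T_k$ with $\dot Z=YZ$.

In the first three steps $t$ is fixed, $\lambda$ is small and $c=\frac12$. Then $\kappa=0$ and
$$\Phi=\Theta H_+/H_-,\qquad\Theta(s)=t^{2s-1}\Gamma(1-s)/\Gamma(s).$$

*Step 1. Projections.* Let $P_\pm$ be the orthogonal projections of $L_2(\ell_{1/2})$ onto the Hardy spaces $\mathcal H_\pm$ of the right and left half-planes. Put
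$$R=P_+,\qquad Q=\Phi^{-1}P_-\Phi.$$
For $f\in\mathcal H_+$ and $g\in\mathcal H_-$, deforming the Cauchy integrals gives
$$P_-(\Phi f)(\zeta)=\int_{\mathcal C_+}\frac{\Phi(s)f(s)}{\zeta-s}\frac{ds}{2\pi i},\qquad P_+(g/\Phi)(\zeta)=\int_{\mathcal C_-}\frac{g(z)}{\Phi(z)(\zeta-z)}\frac{dz}{2\pi i}.$$
These are integrals of rank one operators, convergent in trace norm. So $RQ$ and $QR$ are trace class and analytic in $\lambda$. The Fredholm expansion and Cauchy's determinant formula give
$$\det(I-RQ)=\det(I-RQR)=S_0[\Phi].$$

At $\lambda=0$ we evaluate this by residues. The residue of $\Theta$ at $i+1$ is $(-1)^{i+1}t^{2i+1}/i!^2$, and that of $1/\Theta$ at $-j$ is $(-1)^jt^{2j+1}/j!^2$. A partition $\mu$ with Frobenius coordinates $(i_r\,|\,j_r)$ satisfies
$$\frac{\dim\mu}{|\mu|!}=\frac{\det\big((i_r+j_{r'}+1)^{-1}\big)}{\prod_r i_r!\,j_r!}.$$
Since $\sum_{|\mu|=N}(\dim\mu)^2=N!$, we obtain the known evaluation
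$$S_0[\Theta]=\sum_\mu(-t^2)^{|\mu|}\Big(\frac{\dim\mu}{|\mu|!}\Big)^2=e^{-t^2}.\tag{2.5}$$
Thus $X=(I-RQ)^{-1}R$ exists for small $\lambda$. It satisfies $X=RX=XR$ and $X-R=RQX=XQR$.

Let $P$ be the orthogonal projection onto $\mathcal M=\mathcal H_-\cap\Theta^{-1}\mathcal H_+$. Let $A$ be the restriction of $PHP$ to $\mathcal M$, which is invertible for small $\lambda$. The operator
$$\Pi=H_-A^{-1}PH_+$$
is idempotent. Its range is $H_-\mathcal M=\ker R\cap\ker Q$. Since $|\Theta|=1$ on the line, its kernel $H_+^{-1}\mathcal M^\perp$ is the closure of $\operatorname{ran}R+\operatorname{ran}Q$.

The operator $Q+(I-Q)X(I-Q)$ vanishes on $\ker R\cap\ker Q$. It is the identity on $\operatorname{ran}Q$, and also on $\operatorname{ran}R$ because $X(I-Q)R=R$. So it equals $I-\Pi$, that is,
$$\Pi=(P_--Q)+N,\qquad N=QX+XQ-XQR-QXQ.\tag{2.6}$$
Here $N$ is trace class, while $P_--Q$ has the smooth kernel
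$$\frac1{2\pi i}\,\frac{1-\Phi(s)/\Phi(\zeta)}{s-\zeta},\tag{2.7}$$
whose derivatives grow at most polynomially.

Hence $w_2\Pi w_1$ is trace class for all Schwartz functions $w_1,w_2$. At $\lambda=0$ we have $\Pi=P$, so $w_2P$ and $Pw_1$ are Hilbert–Schmidt.

*Step 2. We show that $\tau_0=\det A$.* Identify $L_2(\mathbf R^+)$ with $H^2(\Re u>0)$ by the Laplace transform. Let $V$ be the isometry of multiplication by the inner function $\theta(u)=e^{-t(u+1/u)}$. Its range is
$$e^{-tu}H^2\cap e^{-t/u}H^2=L_2(t,\infty)\cap JL_2(t,\infty),$$
where $J$ is the unitary map $F(u)\mapsto u^{-1}F(1/u)$. The functions $e_u(x)=e^{-ux}$ $(u>0)$ satisfy $V^*e_u=\theta(u)e_u$ and $Je_u=u^{-1}e_{1/u}$.

Testing on the $e_u$ shows that $J$ acts on Mellin transforms $\hat f(s)=\int x^{s-1}f(x)\,dx$ by
$$\hat f(s)\mapsto\hat f(1-s)\,\Gamma(s)/\Gamma(1-s).$$
Consequently the map $f\mapsto t^{1/2-s}\hat f$ carries the range of $V$ onto $\mathcal M$. It carries the operator $A_\omega$ with kernel $1/(x-\omega y)$ to multiplication by $a_\omega=\pi(-\omega)^{s-1}/\sin\pi s$.

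For $\omega<0$ we have $A_\omega=\int_0^\infty e_u\otimes e_{-\omega u}\,du$, so
$$V^*A_\omega V=\int_0^\infty\theta(u)\,\theta(-\omega u)\,e_u\otimes e_{-\omega u}\,du.$$
For negative $\omega_1,\dots,\omega_m$ it follows that
$$\operatorname{tr}\prod_{i=1}^mPa_{\omega_i}P=\int\prod_{i=1}^m\frac{\theta(u_i)\,\theta(-\omega_iu_i)}{u_{i+1}-\omega_iu_i}\,du_i\qquad(u_{m+1}=u_1).$$
Both sides are analytic on the connected set $\mathcal D^m$, the left side by the last statement of Step 1. So they agree there. Integration against $\prod\lambda\,d\rho(\omega_i)$ shows that all powers of $P(1-H)P$ and of $K_0$ have equal traces. Hence $\tau_0=\det A$.

*Step 3. The logarithmic derivative.* Write $\varphi=w_1w_2$ with Schwartz factors, for example $w_1=\operatorname{sech}(\varepsilon\Im s)$. By Step 2, (2.6) and (2.7),
$$\partial_\lambda\log\tau_0=\operatorname{tr}(A^{-1}P\varphi HP)=\operatorname{tr}(w_2\Pi w_1)=Y+\operatorname{tr}\varphi N.$$

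Since $\varphi_+R=R\varphi_+R$ and $Q\varphi_+=Q\varphi_+Q$, both $\varphi_+XQR$ and $\varphi_+QXQ$ have the same trace as $\varphi_+XQ$. Since $R\varphi_-=R\varphi_-R$ and $\varphi_-Q=Q\varphi_-Q$, both $\varphi_-RQX$ and $\varphi_-QXQ$ have the same trace as $\varphi_-QX$. Therefore
$$\operatorname{tr}\varphi N=\operatorname{tr}\psi\,(QX-XQ),\qquad\psi=\varphi_+-\varphi_-=\dot\Phi/\Phi.$$
As $\dot Q=Q\psi-\psi Q$, this equals $-\operatorname{tr}X\dot Q=\partial_\lambda\log\det(I-RQ)$.

With (2.5) we conclude that $\tau_0=Ze^{t^2}T_0$, where $\dot Z=YZ$ and $Z=1$ at $\lambda=0$. Replacing $\rho$ by $\omega^k\rho$ replaces $h(s)$ by $(-1)^kh(s+k)$. So the same conclusion holds for $\tau_k$ with $c=k+\frac12$.

*Step 4. Change of line.* Now let $\lambda$ be arbitrary and let $c<\tilde c$ be admissible. Quantities belonging to $\tilde c$ carry a tilde. Put $m=\tilde\kappa-\kappa$ and $g(s)=\prod_{\kappa<j\le\tilde\kappa}(s-\alpha_j)$. Uniqueness in (2.1) gives
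$$\tilde h_+=gh_+,\qquad\tilde h_-=(-1)^mh_-/g,\qquad\tilde\Phi=(-t^{-2})^mg^2\Phi.$$
Apply Lemma 2 of the appendix to $g\Phi$, and use $S_n[C\Phi]=C^nS_n[\Phi]$ for constant $C$. The result is
$$T_k=M\,\tilde T_k\quad\text{for all }k,\qquad M=\prod_{\kappa<j\le\tilde\kappa}t^{2(\alpha_j-j)}\,\frac{h_+(\alpha_j)}{\tilde h_-(\alpha_j)}.\tag{2.8}$$
The factor $M$ is nonzero and locally analytic in $\lambda$, and it equals $1$ at $\lambda=0$.

We claim that
$$\tilde Y-Y=\dot M/M.\tag{2.9}$$
The function $\Psi=t^{2s}h_+/\tilde h_-$ is analytic and nonzero between the two lines, and
$$\tilde Y-Y=-\frac1{2\pi i}\Big(\int_{\ell_{\tilde c}}-\int_{\ell_c}\Big)\varphi\,\frac{\Psi'}{\Psi}\,ds-\frac1{2\pi i}\Big(\int_{\ell_{\tilde c}}+\int_{\ell_c}\Big)\varphi\,\frac{g'}{g}\,ds.$$
Away from isolated values of $\lambda$, the zeros of $g$ are locally analytic in $\lambda$. The first term is then $\sum\dot\alpha_j(\Psi'/\Psi)(\alpha_j)$ by the residue theorem. The second is $\sum(\dot\Psi/\Psi)(\alpha_j)$ by (2.4). Their sum is $\dot M/M$, and (2.9) extends to the remaining $\lambda$ by continuity.

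*Step 5. Continuation.* Cover $0\le\lambda\le1$ by a finite chain of discs, in each of which one value of $c$ is admissible. Begin with $c=\frac12$ and end with the given $c$. In the first disc define $Z$ by $\dot Z=YZ$ and $Z(0)=1$. On passing to the next disc replace $Z$ by $MZ$, or by $M^{-1}Z$ if the line moves to the left. By (2.9) the new function satisfies the differential equation of the new disc, so it extends to that disc without zeros.

Since $Y$ is an affine function of $\log t$, the function $Z$ always has the form $bt^a$. For fixed $k$ and $t$, Step 3 together with (2.8) and (2.9) gives $\tau_k=Ze^{t^2}T_k$ near $\lambda=0$. This identity spreads through each disc by analyticity, and passes from disc to disc by (2.8). At $\lambda=1$ it is (2.3). ∎

**Remark.** The rules $\dot Z=YZ$ and $\tilde Z=MZ$ determine $b$ by quadratures. They also give
$$a=\frac1{\pi i}\int_{\ell_c}s\,\frac{H'(s)}{H(s)}\,ds+\nu(\nu+1)-\kappa(\kappa+1),$$
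since this expression obeys both rules and vanishes at $\lambda=0$.

## III. Asymptotics

Let $\alpha_{\kappa+1},\dots,\alpha_{\kappa+m}$ be all the zeros of $h$ on some line $\Re s=\gamma$, and take $c$ slightly less than $\gamma$. Every index $k$ lies in one such block. Define
$$f(x)=\frac1{2\pi i}\oint e^{x(s-\gamma)}\,\frac{h_+(s)}{h_-(s)}\,ds,\qquad D_n(x)=\det\big(f^{(i+j)}(x)\big)_{i,j=0}^{n-1},\qquad D_0=1,\tag{3.1}$$
where the contour surrounds just these zeros.

The poles have their full order, so $f,f',\dots,f^{(m-1)}$ form a basis of solutions of
$$\prod_{j=1}^m\Big(\frac d{dx}+\gamma-\alpha_{\kappa+j}\Big)y=0.\tag{3.2}$$
For $n\le m$ the Wronskian $D_n$ is therefore a nonzero exponential polynomial with purely imaginary exponents. In particular it does not tend to $0$ as $x\to-\infty$.

**Theorem 3.** There is $\delta>0$ such that, for $0\le n\le m$ and $t\to0$,
$$\tau_{\kappa+n}(t)=(-1)^{n(n+1)/2}\,b\,t^{a+n(2\gamma-2\kappa-1-n)}\,\big(D_n(2\log t)+O(t^\delta)\big).\tag{3.3}$$
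Suppose that the $m$ zeros all equal $\alpha$, and put $\tilde h_-(s)=h_-(s)/(\alpha-s)^m$. Then for $k=\kappa+n$ with $1\le n\le m$,
$$e^{q_k(t)}\sim\frac{h_+(\alpha)}{\tilde h_-(\alpha)}\,\frac{(n-1)!}{(m-n)!}\;t^{2(\alpha-k)}\,\Big(2\log\frac1t\Big)^{m+1-2n}.\tag{3.4}$$

**Proof.** Put $x=2\log t$ and remove the constant factor $t^{2\gamma-2\kappa-1}$ from $\Phi$. For some $\eta>0$ the curve $\mathcal C_-$ lies in $\Re s\le\gamma-\eta$, and we may replace $\mathcal C_+$ by a curve in $\Re s\ge\gamma+\eta$ together with circles of radius $\varepsilon$ about the $m$ zeros.

The part of (2.2) with $q=0$ and all $s_i$ on the circles is $D_n(x)$, by Andréief's identity. In any other part some number $r\ge1$ of variables are off the circles, and at most $n+r$ are on them. The exponentials then contribute at most $e^{((n+r)\varepsilon-r\eta)|x|}$. For small $\varepsilon$, Lemma 1 and Theorem 2 give (3.3).

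If the zeros coincide, then $e^{(\gamma-\alpha)x}f(x)$ is a polynomial with leading term $C\,x^{m-1}/(m-1)!$, where $C=(-1)^mh_+(\alpha)/\tilde h_-(\alpha)$. The leading coefficient of $D_n$ reduces to a Vandermonde determinant, and
$$D_n(x)\sim(-1)^{n(n-1)/2}\,C^ne^{n(\alpha-\gamma)x}\,x^{n(m-n)}\prod_{i=0}^{n-1}\frac{i!}{(m-1-i)!}.$$
Taking quotients in (3.3) gives (3.4). ∎

**Remark.** The case $n=0$ says that $\tau_k\sim b_kt^{a_k}$ whenever $\Re\alpha_k<\Re\alpha_{k+1}$. The constants are analytic in $\lambda$ along any path on which this inequality holds, so they are the continuations of those in [TW]. This establishes the range of validity conjectured there.

## IV. Solutions without singularities

We need the familiar bilinear form of (0.1),
$$\Big(t\frac d{dt}\Big)^2\log\big(e^{-t^2}\tau_k\big)=-4t^2\,\frac{\tau_{k+1}\tau_{k-1}}{\tau_k^2}.\tag{4.1}$$
To check it, note that by (0.1) the difference of the two sides is independent of $k$, for every $\rho$. With $\lambda\rho$ in place of $\rho$, the coefficient of $\lambda^m$ in this difference is
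$$\int F(\omega_1,\dots,\omega_m)\,(\omega_1\cdots\omega_m)^k\prod d\rho(\omega_i),$$
where $F$ is symmetric, continuous and independent of $\rho$ and $k$. Taking point masses gives $(\omega_1\cdots\omega_m-1)F=0$, so $F=0$.

By (4.1) every zero of $\tau_k$ is a double pole of $e^{q_{k+1}-q_k}$. So the solution is regular exactly where no $\tau_k$ vanishes.

Assume now that $h$ is real on $\mathbf R$. Then so are $h_\pm$, by uniqueness. By Step 2 above, $\tau_k$ depends only on $h$. Conjugating both $\omega$ and the values of $\rho$ conjugates $\tau_k$ and leaves $h$ unchanged, so the $\tau_k$ are real.

**Theorem 4.** Let $h$ be real on $\mathbf R$.

(a) If all zeros of $h$ are real, then $\tau_k(t)>0$ for all $k\in\mathbf Z$ and $t>0$. Thus $q_k$ is a smooth real solution of (0.1) on $(0,\infty)$, and (3.4) gives its behavior at $0$ for every $k$.

(b) If $h$ has a nonreal zero, then some $\tau_k$ has infinitely many zeros accumulating at $t=0$.

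**Proof.** (a) Fix an admissible $c$, and put $z=s-c$, $z_j=\alpha_j-c$ and $e(\zeta)=(1-\zeta)e^\zeta$. By Hadamard's theorem there are real $C$ and $\beta$ with
$$\Phi(s)=C\,t^{2s-2\kappa-1}e^{\beta z}\prod_{j\le\kappa}e(z/z_j)\Big/\prod_{j>\kappa}e(z/z_j).$$
Let $\Phi_N$ be obtained by keeping only the factors with $\kappa-N<j\le\kappa+N$. Then
$$\Phi_N=C_N\,t^{-2\kappa-1}e^{xs}\,\frac{p_+(s)}{p_-(s)},\qquad x=2\log t+\beta-\sum_{\kappa-N<j\le\kappa+N}\frac1{|z_j|},\tag{4.2}$$
where $p_\pm$ are monic of degree $N$ with real zeros. The sum diverges as $N\to\infty$, so $x\to-\infty$.

We first show that $S_n[\Phi]$ is the limit of the corresponding sums for $\Phi_N$. For real $y$,
$$|e(y\pm iy)|^2=(1-2y+2y^2)\,e^{2y},$$
which is increasing in $y$ and equals $1$ at $y=0$. Hence $|\Phi_N|$ decreases with $N$ on the rays $\arg z=\pm\pi/4$. By (4.2) it decays exponentially there once $x<0$, and therefore so does $\Phi$.

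Between these rays and the vertical ends of $\mathcal C_+$, the function $\Phi$ is analytic and $O(\exp|z|^{1+\varepsilon})$. This follows from $|\log|e(\zeta)||\le C_\varepsilon|\zeta|^{1+\varepsilon}$ for $\pi/4\le|\arg\zeta|\le3\pi/4$. By the Phragmén–Lindelöf principle, $\Phi=O(|z|^{-2|n|-2})$ in these regions.

We may thus take $\mathcal C_+$ to consist of the two rays, joined by a short vertical segment to the right of $z=0$. The same argument applies to $1/\Phi$, with $\mathcal C_-$ the mirror image of $\mathcal C_+$. With these contours, dominated convergence and Lemma 1 give
$$S_n[\Phi_N]\to S_n[\Phi].$$

For $x<0$ the contours in $S_n[\Phi_N]$ can be closed around the zeros of $p_\mp$. Apply Lemma 2 with $g=p_+$, $\Psi=e^{xs}/p_-$ and $\mathcal C_-$ empty, and then Andréief's identity. This shows that $S_n[\Phi_N]$ is a nonzero constant, times a power of $t$, times the Hankel determinant of order $N+n$ of
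$$\frac1{2\pi i}\oint\frac{e^{xs}\,ds}{p_+(s)\,p_-(s)}.$$

By Lemma 3, on any compact interval of $t$ the function $|S_n[\Phi_N]|$ is log-concave in $\log t$ for large $N$. The limit $|S_n[\Phi]|$ inherits this property. By Theorem 2, so does $e^{-t^2}|\tau_{\kappa+n}|$.

A log-concave function cannot vanish between two points where it is positive. But $\tau_{\kappa+n}$ is analytic and tends to $1$ at infinity, so any zero would be isolated. Hence it has no zeros and is positive.

(b) Let $\gamma+i\xi$ be a zero with $\xi\ne0$, and use the notation of Section III. Suppose that $\tau_\kappa,\dots,\tau_{\kappa+m+1}$ have no zeros for small $t$. For $1\le n\le m$, dividing $e^{-t^2}\tau_{\kappa+n}$ by the prefactor in (3.3) gives a function
$$F_n(x)=D_n(x)+o(1)\qquad(x=2\log t\to-\infty).$$

By (4.1), $(\log|F_n|)''$ has constant sign near $-\infty$. So $|F_n|$ is eventually monotone and has a limit in $[0,\infty]$. The limit is not $0$, because $D_n$ does not tend to $0$. Therefore the real Wronskians $D_1,\dots,D_m$ have no zeros on some half-line.

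Pólya's theorem [P] states that if the successive Wronskians of a real fundamental system of an equation of order $m$ have no zeros on an interval, then every nontrivial solution has at most $m-1$ zeros there. This is a contradiction, since $\cos\xi x$ solves (3.2). ∎

**Remark.** Non-periodic examples are easy to write down. Take $\mu_j>0$ and real $\nu_j$ with $\sum_1^N\mu_j=1$ and $\sum_1^N\nu_j=(N-1)/2$. Then
$$h(s)=2^{N-1}\prod_{j=1}^N\sin\pi(\mu_js+\nu_j)$$
equals $\sin\pi s$ plus exponentials of lower frequency. So it arises from finitely many point masses on the unit circle, and by Theorem 4 it gives a smooth solution on $(0,\infty)$.

Suppose $N\ge4$ and the $\mu_j$ are rationally independent. Then the zero set is not periodic, so by (3.4) neither is the solution. By Kronecker's theorem, $N$ zeros can be found in arbitrarily short intervals, so the condition $|\alpha_k-k|<1$ of [TW] fails.

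## V. The $l$-periodic case

Let $\rho$ have mass $c_j$ at $e^{2\pi ij/l}$ for $1\le j<l$. Then
$$2i\,e^{i\pi s}h(s)=\chi\big(e^{2\pi i(s-1)/l}\big),\qquad\chi(z)=z^l+2\pi i\sum_{j=1}^{l-1}c_jz^j-1.$$
If $c_{l-j}=\bar c_j$, Theorem 4 says that the solution is regular on $(0,\infty)$ exactly when all roots of $\chi$ lie on the unit circle. For $l=2$ this is the familiar condition $|c_1|\le1/\pi$.

Theorem 2 now becomes fully explicit, for complex $c_j$ as well. Suppose the roots of $\chi$ are distinct, and write them as $e^{2\pi i(\beta_j-1)/l}$ with $\sum_1^l\beta_j=l(l+1)/2$. With $\mathsf G$ the Barnes function, put
$$\Phi(s)=\Big(\frac tl\Big)^{2s-1}\prod_{j=1}^l\frac{\Gamma((\beta_j-s)/l)}{\Gamma(1+(s-\beta_j)/l)},$$
$$a=\frac1l\sum_{j=1}^l(\beta_j^2-j^2),\qquad B=\prod_{i,j=1}^l\frac{\mathsf G(1+(i-j)/l)}{\mathsf G(1+(\beta_i-\beta_j)/l)}.$$

**Theorem 5.** For all $k\in\mathbf Z$ and $t>0$,
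$$\tau_k=(-1)^{k(k+1)/2}B\Big(\frac tl\Big)^{a}t^{-k^2}e^{t^2}\sum_{U,V}\frac{\Delta(U)^2\Delta(V)^2}{\prod_{u\in U,\,v\in V}(u-v)^2}\prod_{u\in U}\operatorname{Res}_u\Phi\prod_{v\in V}\operatorname{Res}_v\frac1\Phi.$$
The sum is over finite sets $U\subset\{\beta_j+rl:r\ge0\}$ and $V\subset\{\beta_j-rl:r\ge1\}$ with $|U|-|V|=k$, and it converges absolutely.

**Proof.** Let $\beta$ be near $(1,\dots,l)$ and take $c=\frac12$. Gauss's multiplication formula and uniqueness in (2.1) give
$$h_+=\frac{(2\pi)^{(l-1)/2}\,l^{1/2-s}}{\prod_j\Gamma(1+(s-\beta_j)/l)},\qquad h_-=\frac{(2\pi)^{(l-1)/2}\,l^{s-1/2}}{\prod_j\Gamma((\beta_j-s)/l)}.$$
So $\Phi$ is the function of Section II. For these $\beta$, Tracy and Widom proved that $\tau_0\sim B(t/l)^a$ as $t\to0$ ([TW]; see also [W2, Section II]). This identifies the constants in Theorem 2.

Move $\mathcal C_\pm$ to the lines $\Re s=\frac12\pm rl$. By Stirling's formula the weighted integrals of $|\Phi|^{\pm1}$ over these lines tend to zero as $r\to\infty$, which leaves the stated series.

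The residues at $\beta_j\pm rl$ are $O(C^r/r!^{2l})$, locally uniformly in $\beta$. So by the bound in Lemma 1 the series converges absolutely and locally uniformly. Both sides are therefore analytic on the set of $\beta$ with the prescribed sum and with no two coordinates congruent modulo $l$. This set is connected, and the theorem follows. ∎

## VI. Appendix

In the first two lemmas $\mathcal C_\pm$ are any finite unions of curves, possibly empty, at positive distance from each other. The sum $S_n[F]=S_n[F;\mathcal C_+,\mathcal C_-]$ is defined by (2.2).

**Lemma 1.** Suppose that
$$I_\pm=\int_{\mathcal C_\pm}(1+|s|)^{2|n|}\,|F(s)|^{\pm1}\,|ds|<\infty.$$
Then the $(p,q)$ term of $S_n[F]$, with the integrand replaced by its absolute value, is at most
$$C^{p+q}\,r^r\,I_+^pI_-^q/(p!\,q!),\qquad r=\max(p,q),$$
where $C$ depends only on the distance between the contours. Hence the series converges absolutely and depends continuously on $F^{\pm1}$ in these weighted norms.

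**Proof.** By symmetry assume $n\ge0$. Up to sign, $\Delta(s)\Delta(z)/\prod(s_i-z_j)$ is the Cauchy–Vandermonde determinant whose $i$th row is
$$\big((s_i-z_1)^{-1},\dots,(s_i-z_q)^{-1},\,1,\,s_i,\dots,s_i^{n-1}\big).$$
Apply Hadamard's inequality. ∎

**Lemma 2.** Let $g$ be a monic polynomial of degree $m$. Let $\mathcal C$ consist of small positively oriented circles about its zeros, bounding discs disjoint from $\mathcal C_\pm$. Let $\Psi$ be analytic and nonzero in these discs, and such that Lemma 1 applies to both sums below. Then
$$S_n[\Psi/g;\ \mathcal C_++\mathcal C,\ \mathcal C_-]=(-1)^{m(m-1)/2}\prod_{g(\alpha)=0}\Psi(\alpha)\cdot S_{n-m}[g\Psi;\ \mathcal C_+,\ \mathcal C_-+\mathcal C].$$

**Proof.** First let $g=s-\alpha$, and write $S'$ for the sums formed with $\mathcal C_\pm$ alone. Because of the factors $\Delta^2$, a term with two variables on $\mathcal C$ vanishes. So the left side equals
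$$S'_n[\Psi/g]+\Psi(\alpha)\,S'_{n-1}[g\Psi],$$
while the sum on the right equals
$$S'_{n-1}[g\Psi]+\Psi(\alpha)^{-1}S'_n[\Psi/g].$$
This proves the case $m=1$.

If $g$ has distinct zeros $a_1,\dots,a_m$, move them one at a time. The $i$th move produces the factor
$$\Psi(a_i)\prod_{j<i}(a_i-a_j)\Big/\prod_{j>i}(a_i-a_j),$$
and the product of these factors is as stated. Both sides are continuous in $g$, so multiple zeros are allowed. ∎

**Lemma 3.** Let $p$ be a monic polynomial of degree $d$ with only real zeros, and let
$$f(x)=\frac1{2\pi i}\oint\frac{e^{xs}}{p(s)}\,ds,$$
the contour surrounding all of them. Define $D_r$ from $f$ as in (3.1). Then for $0<r<d$ the function $|D_r|$ is positive and log-concave on $x<0$.

**Proof.** By repeated use of Rolle's theorem, a nontrivial real solution of $p(d/dx)y=0$ has at most $d-1$ real zeros, counted with multiplicity. The function $f$ vanishes to order exactly $d-1$ at $0$.

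Suppose $D_r(x_0)=0$ for some $x_0<0$ and $r\le d$. Then a nontrivial combination of $f,\dots,f^{(r-1)}$ vanishes to order at least $r$ at $x_0$, and to order at least $d-r$ at $0$. This is impossible, so $D_r\ne0$ for $x<0$.

The sign of $D_r$ is thus independent of $x<0$ and, by continuity, of the zeros of $p$. Take distinct zeros $a_1<\dots<a_d$ and let $x\to-\infty$. This shows that $D_r$ has the sign of $\prod_{j\le r}p'(a_j)$. The $p'(a_j)$ alternate in sign, so $D_{r+1}D_{r-1}<0$. Jacobi's identity $(\log|D_r|)''=D_{r+1}D_{r-1}/D_r^2$ completes the proof. ∎
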